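\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\volsel}{\textsc{Volume Selection}}
\newcommand{\HSS}{\textsc{VolSel}}
\newcommand{\bbox}{\textsc{box}}
\newcommand{\vol}{\textsc{vol}}
\newcommand{\lit}{\operatorname{lit}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\title{Optimal Exponents for Volume Selection of Anchored Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ boxes in $\RR^d$ anchored at the origin, the \emph{hypervolume subset selection problem} asks for $k$ of them whose union has the largest volume. Bringmann, Cabello and Emmerich proved that it is NP-hard for $d=3$, solved that case in time $n^{O(\sqrt k)}$, and gave a $(1-\eps)$-approximation in time $2^{O(\eps^{-2}\log 1/\eps)^d}\,n\log n$. They asked for the right exponents. For every constant $d\ge3$ we prove the following.
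\begin{itemize}
\item A $(1-\eps)$-approximation can be computed in time $2^{O(1/\eps^{d-2})}\,n+\eps^{-O(1)}n\log n$.
\item The exponent $d-2$ cannot be lowered.
\item The problem is W[1]-hard in $k$. For no $\gamma>0$ can it be solved in time $n^{O(k^{1/2-\gamma})}$ if $d=3$, or in time $n^{O(k^{1-\gamma})}$ if $d\ge4$.
\end{itemize}
The running time lower bounds assume only that 3-SAT on $M$ clauses cannot be solved in time $2^{O(M^{1-\gamma})}$ for any $\gamma>0$.
\end{abstract}

\section{Introduction}

A point $p\in\RR^d_{>0}$ spans the \emph{anchored box} $\bbox(p):=[0,p_1]\times\dots\times[0,p_d]$. In \volsel\ the input is a set $P$ of $n$ such points and an integer $k$. The task is to find a subset attaining
\[
\HSS(P,k):=\max_{S\subseteq P,\ |S|\le k}\mu(S),\qquad\text{where}\quad \mu(S):=\vol\Big(\bigcup_{p\in S}\bbox(p)\Big).
\]

\paragraph*{Motivation}
In multicriteria optimization $\mu$ is called the hypervolume indicator, and \volsel\ is a standard way to summarize a Pareto front by few solutions~\cite{GFP}. The planar case is solvable in polynomial time~\cite{BFK,KFP}. For constant $d\ge3$, Bringmann, Cabello and Emmerich~\cite{BCE} proved three theorems: NP-hardness, an $n^{O(\sqrt k)}$ algorithm for $d=3$, and an efficient polynomial-time approximation scheme (EPTAS) with running time $2^{O(\eps^{-2}\log1/\eps)^d}n\log n$.

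They closed with three questions. Is $\sqrt k$ the right exponent for $d=3$? For $d\ge 4$, is exhaustive search essentially optimal, or is a bound such as $n^{O(k^{1-1/d})}$ possible? And what is the best running time of an approximation scheme? We determine the exponents of $k$ and of $1/\eps$ in all three questions.

\subsection{Further Related Work}

\paragraph*{Volume Selection and Geometric Covering}
We know of no improvement to the three theorems of~\cite{BCE}. Bhore, Chan and Manurangsi~\cite{BCM} study volume selection for other objects. They give a $2^{O(1/\eps^{2d})}n^{O(1)}$ scheme for fat convex objects, a scheme exponential in $\tilde O(k/\eps)$ for bounded VC dimension, and hardness results for boxes that are not anchored. Emmerich~\cite{Emm} adapts the NP-hardness proof to another quality indicator. Chan, He and Yu~\cite{CHY} prove fine-grained lower bounds for covering a finite point set by three orthants in $\RR^4$.

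\paragraph*{Geometric Approximation Schemes}
Like~\cite{BCE}, we use the shifting technique~\cite{HM} on an exponential grid. Inside a grid cell we use Arora's shifted quadtree~\cite{Arora}. That method ordinarily leaves logarithmic factors in the exponent. Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW} removed them for Euclidean TSP, and we remove them here by a different argument. Our lower bound for approximation follows the plan of Marx~\cite{Marx} and its extensions to higher dimensions~\cite{dB,KNW,CKO}: embed a gap problem into a grid.

\paragraph*{Hardness Assumptions}
The lower bound questions of~\cite{BCE} were posed under the Exponential Time Hypothesis (ETH). Recent manuscripts claim to refute ETH; see~\cite{After,MIT}. We therefore do not rely on it. We give unconditional reductions, and we draw running time consequences from the weaker \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}, as is done in~\cite{KNO}. SH states that for no $\gamma>0$ can 3-SAT on $M$ clauses be solved in time $2^{O(M^{1-\gamma})}$.

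\subsection{Our Results}

Our main result is a deterministic EPTAS with running time $2^{O(1/\eps^{d-2})}n+\eps^{-O(1)}n\log n$ for every constant $d\ge3$ (Section~\ref{sec:ptas}). In 3 dimensions the exponent drops from $O(\eps^{-6}\log^3 1/\eps)$ to $O(1/\eps)$. Under SH, the power $d-2$ is optimal in every dimension $d\geq 3$ (Section~\ref{sec:hard}).

We also strengthen NP-hardness to W[1]-hardness. In 3 dimensions we reduce $s$-\textsc{Clique} to \volsel\ with $k=O(s^2)$ (Section~\ref{sec:hard}). In 4 dimensions we reduce $\ell$-\textsc{Sum} to it with $k=3\ell$ (Section~\ref{sec:four}). Under SH, the $n^{O(\sqrt k)}$ algorithm of~\cite{BCE} for $d=3$ and exhaustive search for $d\ge4$ thus have the optimal power of $k$ in the exponent. In particular, there is no $n^{O(k^{1-1/d})}$ algorithm for $d\ge4$.

\section{Preliminaries}

Constants in $O$-notation may depend on $d$. We write $[m]=\{1,\dots,m\}$, $\e_i$ for the unit vectors, $\one$ for the all-ones vector, and $\Sigma x$ for the sum of the coordinates of $x$. Vectors are compared coordinatewise, and $p$ \emph{dominates} $x$ if $x\le p$. A \emph{down-set} is a subset of a grid that is closed under decreasing coordinates. A \emph{diagonal} is a set $x+\ZZ\one$.

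For $e\ge2$, the grid $[m]^e$ has at most $4^{m^{e-1}}$ down-sets, because each of its $m^{e-2}$ parallel planar slices is cut by a staircase. They can be listed in time $2^{O(m^{e-1})}$.

As in~\cite{BCE}, the algorithm treats arithmetic and rounding a number to a power of a given base as unit-cost operations. In the lower bounds all numbers are rational, and $L$ is the length of the input in bits.

A binary constraint satisfaction problem (CSP) has variables with finite sets of \emph{labels}, and constraints that each list the allowed pairs of labels for two variables. All these sets and lists are assumed to be nonempty. Our reductions represent a choice by a \emph{cluster} of nearly equal boxes. A \emph{transversal} contains one point from each cluster.

\begin{lemma}\label{lem:cluster}
Let $P$ be partitioned into $k$ clusters and let $c>0$. Suppose that each cluster has a private region of volume greater than $c$, contained in all of its boxes and disjoint from all other boxes. Suppose also that $\vol(\bbox(p)\setminus\bbox(p'))\le c$ for $p,p'$ in the same cluster. Then $\HSS(P,k)$ is attained by a transversal.
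\end{lemma}
\begin{proof}
A set of $k$ points that is not a transversal misses one cluster and has two points in another. Exchanging one of these two for a point of the missed cluster increases the volume.
\end{proof}

\section{Hardness in 3 Dimensions and Hardness of Approximation}\label{sec:hard}

Fix $d\ge3$ and let $D=d-1$. We show that boxes in $\RR^d$ can simulate any CSP on a $D$-dimensional grid. As in~\cite{BCE}, a layer of forced boxes makes all interactions local. The new ingredient is that small perturbations of the remaining boxes encode labels, and that disagreeing labels pay a quadratic penalty.

\subsection{Grid Constraints}

A \DEF{grid CSP} of side $s$ has the variables $[s]^D$ and one constraint for each edge of the grid graph. The next lemma is a simple substitute for the cube wiring theorem of~\cite{dB}. It uses Valiant's idea of routing through an intermediate point~\cite{Val}.

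\begin{lemma}\label{lem:route}
Let $\varphi$ be a 3-CNF formula with $M$ clauses in which each variable occurs $O(1)$ times. In polynomial time we can build a grid CSP of side $O(M^{1/(D-1)})$ with $O(1)$ labels per variable and the following properties. It is satisfiable if $\varphi$ is, and any labeling that violates $t$ constraints yields an assignment that violates $O(t)$ clauses.
\end{lemma}
\begin{proof}
Let $u=\lceil(4M)^{1/(D-1)}\rceil$, and give the variables and clauses distinct terminals in $[u]^{D-1}$. We work in $[u]^{D-1}\times\{0,\dots,cu\}$ for a large constant $c$, and pad this grid to a cube.

For each occurrence of a variable with terminal $a$ in a clause with terminal $b$, we choose $z\in[u]^{D-1}$ and $h\in[cu]$ and form a walk. It rises from $(a,0)$ to $(a,h)$ and reaches $(z,h)$ by correcting the coordinates $1,\dots,D-1$ in turn. It then follows, in reverse, the analogous route from $(b,0)$ to $(z,h)$.

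The $i$-th horizontal line on the route from $a$ is $(z_1,\dots,z_{i-1},*,a_{i+1},\dots,a_{D-1},h)$. Another walk can have the same $i$-th line only if its terminal agrees with $a$ beyond coordinate $i$. There are $O(u^i)$ such walks, and each rules out at most a $1/(cu^i)$ fraction of the pairs $(z,h)$. The same holds for $b$. So we can choose the walks one by one such that each of the $2(D-1)$ horizontal lines of a walk differs from the corresponding lines of all earlier walks. Then every grid point lies on $O(1)$ walks.

A label of a grid point gives a truth value to each walk through it. At the terminal of a variable these values must be equal, and at the terminal of a clause they must satisfy it. The constraint of an edge demands agreement on the walks using that edge. It allows some pair, since every used edge has an endpoint that is not a terminal. A satisfying assignment clearly gives a satisfying labeling. Conversely, read off an assignment at the terminals of the variables. It satisfies every clause whose walks use no violated edge.
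\end{proof}

\subsection{The Point Set}

Take a grid CSP of side $s$ whose label sets are subsets of $[q]$. We first move it to another graph, which is the honeycomb when $d=3$. Let $\rho_i=\e_{i+1}-\e_i\in\ZZ^d$, with indices modulo $d$. Each $g\in[s]^D$ gets two \DEF{nodes}, both with the labels of $g$:
\[
o(g)=\sum_{i=1}^D g_i(\rho_i-\rho_d),\qquad o'(g)=o(g)+\rho_d .
\]
Join $o(g)$ to $o'(g)$ by an equality constraint. For each grid edge $\{g,g+\e_i\}$, join $o(g)$ to $o'(g+\e_i)=o(g)+\rho_i$ by the constraint of that edge. If a labeling of the nodes violates $t$ constraints, then its restriction to the nodes $o(g)$ violates at most $Dt$ grid constraints.

The map $\chi(x)=\sum_i ix_i \bmod d$ sends each $\rho_i$ to $1$, so $\chi(o(g))=0$ and $\chi(o'(g))=1$. As the vectors $\rho_i-\rho_d$ with $i\le D$ are linearly independent, all nodes are distinct.

The \DEF{site} of a node $v$ is $\e_1+2v$, and the site of an edge $vv'$ is $\e_1+v+v'$. All sites have coordinate sum $1$. Two sites are \emph{neighbors} if they differ by $\e_a-\e_b$ for some $a\ne b$.

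\begin{lemma}\label{lem:sites}
The sites are distinct. Two sites are neighbors if and only if they belong to a node and an incident edge.
\end{lemma}
\begin{proof}
We consider parities. Two node sites differ by a nonzero even vector. An edge site has the form $\e_1+2v+\rho_i$ with $\chi(v)=0$. Its difference from a node site is odd exactly in the coordinates $i$ and $i+1$. So the two are neighbors only if the difference is $\pm\rho_i$, which means that the node is an end of the edge.

Let $\e_1+2v'+\rho_j$ be the site of another edge. If $i=j$, the difference is nonzero and even. Otherwise it is odd exactly on $\{i,i+1\}\triangle\{j,j+1\}\neq\emptyset$. For the sites to be neighbors we need, up to symmetry, $j=i+1$ and $2(v'-v)+\rho_{i+1}-\rho_i=\pm(\e_{i+2}-\e_i)$. This gives $v'-v\in\{\rho_i,-\rho_{i+1}\}$, which contradicts $\chi(v')=\chi(v)$.
\end{proof}

For $x\in\ZZ^d$ let $K(x)=\prod_i[2^{x_i},2^{x_i+1}]$, a box of volume $2^{\Sigma x}$. For $z\in[0,1]^d$ let $\langle x,z\rangle$ be the point of $K(x)$ with coordinates $2^{x_i}(1+z_i)$. We call $z$ its \emph{position}. The box of $\langle x,z\rangle$ meets the interior of $K(y)$ only if $y\le x$. In that case it contains the points $\langle y,\zeta\rangle$ that satisfy $\zeta_i\le z_i$ for all $i$ with $y_i=x_i$.

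For every $y$ with $\Sigma y=-1$ that is dominated by a site, we add the \emph{background} point $\langle y,\one\rangle$ as a cluster of its own. Each site $x$ will get a cluster of points $\langle x,z\rangle$. Their positions are within $O(\delta)$ of $\frac12\one$ for a node and of $\frac14\one$ for an edge, where $\delta>0$ is a small rational constant. Let $k=O(s^D)$ be the number of clusters.

Lemma~\ref{lem:cluster} applies. A site $x$ has the private region $\{\langle x,\zeta\rangle:0<\zeta_i<1/8\text{ for all }i\}$. A background point has the private region $\{\langle y,\zeta\rangle:3/4<\zeta_i<1\text{ for all }i\}$, because a site that dominates $y$ agrees with $y$ in at least $d-2\ge1$ coordinates. All boxes have volume $O(1)$, and two boxes of a cluster differ by volume $O(\delta)$.

Put $\alpha_j(z)=\prod_{i\ne j}z_i$. Beyond the background, the box of $\langle x,z\rangle$ covers parts of $K(x)$ and of the $K(x-\e_j)$, of total volume
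\[
F(z)=2\prod_i z_i+\sum_j\alpha_j(z).
\]
Sites that share some $K(x-\e_j)$ are neighbors. By Lemma~\ref{lem:sites} at most two sites share it, and they form an incidence of a node and an edge. Let $x$ be the node site and $x+\e_j-\e_i$ the edge site, and call $j$ the \DEF{port} of the incidence. The incidences at a node have distinct ports, and so do the two incidences at an edge. Let $z$ and $z'$ be the chosen positions at the node and the edge. Every coordinate of $z'$ is smaller than that of $z$, so the two boxes overlap in $K(x-\e_i)$ with volume $z_j\alpha_j(z')$. Hence a transversal has volume
\begin{equation}\label{eq:vol}
\mu(\text{background})+\sum_{\text{sites}}F(z)-\sum_{\text{incidences}}z_j\,\alpha_j(z').
\end{equation}
Let $\alpha^*=4^{1-d}$. For an incidence with port $j$ write $u=z_j-\frac12$ and $v=\alpha_j(z')-\alpha^*$. Then
\begin{equation}\label{eq:square}
-z_j\alpha_j(z')=-\tfrac12\alpha^*+\big(\tfrac12u^2-\alpha^*u\big)+\big(\tfrac12v^2-\tfrac12v\big)-\tfrac12(u+v)^2 .
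\end{equation}
We now choose the clusters so that only the last term varies in total.

\emph{Nodes.} For each label $a$ let $z_1=\dots=z_{d-1}=\frac12+a\delta/q$, and choose $z_d$ such that
\begin{equation}\label{eq:node}
F(z)+\sum_{\text{incidences}}\big(\tfrac12u^2-\alpha^*u\big)=F(\tfrac12\one),
\end{equation}
where the sum is over the incidences at this node. At $\frac12\one$, every partial derivative of the left side is at least $2^{2-d}-\alpha^*>0$. By the implicit function theorem there is a solution $z_d=\frac12+O(\delta)$. As a function of $a\delta/q$ it has a negative derivative bounded away from zero. So the positions of two different labels differ by $\Omega(\delta/q)$ in \emph{every} coordinate.

\emph{Edges.} Let the ports be $i$ and $j$. For each allowed pair of labels, we require $v=-u$ at both incidences, where $u$ is the value that the respective label gives at the node. This prescribes $\alpha_i(z')$ and $\alpha_j(z')$. Set a third coordinate of $z'$ to $\tau$ and the remaining $d-3$ coordinates to $\frac14$. Then $z'_i=4^{d-3}\alpha_j/\tau$, $z'_j=4^{d-3}\alpha_i/\tau$, and
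\[
F(z')=\alpha_i+\alpha_j+4^{d-3}\alpha_i\alpha_j\,\tau^{-1}(\tau^{-1}+4d-10).
\]
The derivative in $\tau$ is negative. So there is $\tau=\frac14+O(\delta)$ with
\begin{equation}\label{eq:edge}
F(z')+\sum_{\text{incidences}}\big(\tfrac12v^2-\tfrac12v\big)=F(\tfrac14\one).
\end{equation}

\begin{lemma}\label{lem:sim}
From a grid CSP of side $s$ with labels in $[q]$ we can compute, in time polynomial in $s$ and $q$, an instance $(P,k)$ in $\RR^d$ with $k=O(s^D)$, and rationals $V=O(s^D)$ and $\kappa=\Omega(q^{-2})$, with the following properties. If the CSP is satisfiable, then $\HSS(P,k)\ge V$. If every labeling violates at least $t\ge1$ constraints, then $\HSS(P,k)\le V-\kappa t$.
\end{lemma}
\begin{proof}
By \eqref{eq:vol}--\eqref{eq:edge}, a transversal has volume $V_0-\frac12\sum(u+v)^2$, summed over all incidences. Here $V_0=O(s^D)$ is the rational value of \eqref{eq:vol} at the positions $\frac12\one$ and $\frac14\one$. A term $(u+v)^2$ vanishes if the label chosen at the node agrees with the pair chosen at the edge, and is $\Omega(q^{-2})$ otherwise. So the optimum is $V_0$ if the CSP is satisfiable. If every labeling violates $t$ grid constraints, at least $t/D$ incidences disagree. The optimum is then at most $V_0-2\kappa t$, for a suitable rational $\kappa=\Omega(q^{-2})$.

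The positions may be irrational. By bisection we approximate them to within a small constant multiple of $\kappa/k$. This changes the volume of any $k$ boxes by at most $\kappa/2$, and we set $V=V_0-\kappa/2$.
\end{proof}

\subsection{The Reductions}

\begin{theorem}\label{thm:three}
There is a polynomial-time reduction from $s$-\textsc{Clique} to 3-dimensional \volsel\ with $k=O(s^2)$. In particular, the problem is W[1]-hard in $k$. Under SH it cannot be solved in time $2^{k^{c}}L^{O(k^{1/2-\gamma})}$ for any constants $c\ge1$ and $0<\gamma<1/2$.
\end{theorem}
\begin{proof}
We use the grid tiling construction of Marx~\cite{Marx}. Let $G$ be a graph with at least one edge. The labels of $(i,j)\in[s]^2$ are the ordered pairs of adjacent vertices if $i\ne j$, and the pairs $(v,v)$ if $i=j$. Adjacent grid points with the same $i$ must agree in the first component, and those with the same $j$ in the second. This grid CSP is satisfiable exactly when $G$ has an $s$-clique. Apply Lemma~\ref{lem:sim} with $t=1$.

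For the last claim, split the $M$ clauses of a formula evenly into $s=\lceil M^\eta\rceil$ groups, where $\eta=1/(4c)$. Let the vertices of $G$ be the satisfying assignments of the individual groups, and join consistent assignments of different groups. Then $G$ has an $s$-clique if and only if the formula is satisfiable. Moreover, $L=2^{O(M^{1-\eta})}$ and $k=O(M^{2\eta})$. The assumed algorithm would take time $2^{O(M^{1/2}+M^{1-2\gamma\eta})}$, contradicting SH.
\end{proof}

For approximation we use the quasi-linear PCP theorem~\cite{Dinur,BS}, combined with the standard reduction to bounded occurrences~\cite{PY}. It maps a 3-CNF formula with $M_0$ clauses, in polynomial time, to one with $M\le M_0\log^{O(1)}M_0$ clauses and $O(1)$ occurrences per variable. Satisfiable formulas stay satisfiable. For an unsatisfiable formula, every assignment violates $\Omega(M)$ clauses of the image.

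\begin{theorem}\label{thm:gap}
Let $d\ge3$ and $\gamma>0$. Under SH, no algorithm computes a $(1-\eps)$-approximation for \volsel\ in $\RR^d$ in time $2^{O(1/\eps^{d-2-\gamma})}L^{O(1)}$ for all $\eps>0$.
\end{theorem}
\begin{proof}
We may assume $\gamma<1$. Apply the PCP theorem, Lemma~\ref{lem:route} and Lemma~\ref{lem:sim}. We have $q=O(1)$ and $s=O(M^{1/(d-2)})$, so $V=O(M^{1+1/(d-2)})$. The optimum is at least $V$ for a satisfiable formula and at most $V-\Omega(M)$ otherwise. A $(1-\eps)$-approximation with a suitable $\eps=\Theta(M^{-1/(d-2)})$ distinguishes the two cases, since $\mu$ can be evaluated in polynomial time in constant dimension. The total time would be $2^{O(M^{1-\gamma/(d-2)})}$, contradicting SH.
\end{proof}

\section{Hardness in 4 Dimensions}\label{sec:four}

In $\RR^4$, every box of one staircase can interact with every box of another. This lets us impose arbitrary binary constraints, together with one global arithmetic condition.

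\begin{lemma}\label{lem:four}
Let $W\geq1$ be an integer and let $A_1,\dots,A_\ell,B_1,\dots,B_\ell\subseteq\{-W,\dots,W\}$ be nonempty. Let $E\subseteq[\ell]^2$, with a nonempty $R_{ij}\subseteq A_i\times B_j$ for each $(i,j)\in E$. Let $\theta$ be an integer with $|\theta|\le\ell^2W^2$. In polynomial time we can compute a set $P\subset\RR^4_{>0}$ and a number $V$ such that $\HSS(P,2\ell+|E|)\ge V$ if and only if there are $a_i\in A_i$ and $b_j\in B_j$ with
\[
(a_i,b_j)\in R_{ij}\ \text{ for all }(i,j)\in E\qquad\text{and}\qquad\Big(\sum_i a_i\Big)\Big(\sum_j b_j\Big)\le\theta .
\]
The set $P$ has one point for each element of each $A_i$, $B_j$ and $R_{ij}$. Its coordinates have $O(\log(2\ell W))$ bits.
\end{lemma}
\begin{proof}
Let $\Lambda=5\ell^2W^2$, $T=\ell(\ell+1)/2$, and $\delta=(2\ell W)^{-C}$ for a large constant $C$. Put $\psi(a)=\delta a/4-\Lambda\delta^2a^2$. There are $2\ell+|E|$ clusters.
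\begin{itemize}
\item \emph{Row $i$} has, for each $a\in A_i$, the point $(x,\,z,\,\ell+1-i,\,\ell)$ with $x=i+\delta a$ and
\[ \ell xz=\ell i(\ell+1+i)+T\delta a+|\{j:(i,j)\in E\}|\,\psi(a). \]
\item \emph{Column $j$} has, for each $b\in B_j$, the point $(z',\,y,\,\ell,\,\ell+1-j)$ with $y=j+\delta b$ and
\[ \ell yz'=\ell j(\ell+1+j)+T\delta b+|\{i:(i,j)\in E\}|\,\psi(b). \]
\item \emph{Link $(i,j)\in E$} has, for each $(a',b')\in R_{ij}$, the point $(i+u,\,j+v,\,\ell-i+h,\,\ell+1-j)$ with
\[ hv=\tfrac14-2\Lambda\delta a',\qquad hu=\tfrac14-2\Lambda\delta b',\qquad huv=\tfrac18-\delta^2\big(\Lambda a'^2+\Lambda b'^2+\tfrac12a'b'\big). \]
\end{itemize}
These equations have unique solutions, which are rational. Up to errors $\delta(2\ell W)^{O(1)}$, we have $z=\ell+1+i$, $z'=\ell+1+j$ and $u=v=h=\frac12$.

Let square $(i,j)$ be $(\ell-i,\ell+1-i)\times(\ell-j,\ell+1-j)$ in the last two coordinates. Over this square, only rows $i'\le i$, columns $j'\le j$ and links $(i',j')\le(i,j)$ are present. Their cross-sections are rectangles in the first two coordinates. The rectangle of row $i$ contains those of all rows and links with $i'<i$. The rectangle of column $j$ contains those of all columns and links with $j'<j$.

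Row $i$ has the private rectangle $[0,\frac12]\times[\ell+i+\frac14,\ell+i+\frac34]$ over square $(i,1)$, and columns are symmetric. Link $(i,j)$ has the private rectangle $[i+\frac18,i+\frac38]\times[j+\frac18,j+\frac38]$ over a quarter of square $(i,j)$. So Lemma~\ref{lem:cluster} applies when $C$ is large. Summing over the squares, a transversal has volume
\[
\ell\sum_i x_iz_i+\ell\sum_j y_jz'_j-\Big(\sum_i x_i\Big)\Big(\sum_j y_j\Big)+\sum_{(i,j)\in E}h_{ij}(u_{ij}-\delta a_i)(v_{ij}-\delta b_j).
\]
The term of a link expands to $\frac18-\psi(a_i)-\psi(b_j)-\delta^2\Phi_{ij}$, where
\[
\Phi_{ij}=\Lambda(a_i-a'_{ij})^2+\Lambda(b_j-b'_{ij})^2+\tfrac12a'_{ij}b'_{ij}-h_{ij}a_ib_j .
\]
The terms with $\psi$ and with $T\delta$ cancel. The volume is therefore $V_0-\delta^2\Phi$, where $V_0$ does not depend on the transversal and $\Phi=(\sum a_i)(\sum b_j)+\sum\Phi_{ij}$.

If some link disagrees with its row or column, then $\Phi\ge\Lambda-\frac52\ell^2W^2\ge\theta+1$. Otherwise $\Phi$ differs from the integer $(\sum a_i)(\sum b_j)$ by at most $\ell^2W^2\max|h_{ij}-\frac12|<\frac12$. So $V=V_0-\delta^2(\theta+\frac12)$ has the required property.
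\end{proof}

In $\ell$-\textsc{Sum} we are given $\ell$ lists of integers and ask whether one can pick a number from each list so that the sum is zero.

\begin{theorem}\label{thm:four}
Let $d\ge4$. There is a polynomial-time reduction from $\ell$-\textsc{Sum} to \volsel\ in $\RR^d$ with $k=3\ell$. Under SH the problem cannot be solved in time $2^{k^c}L^{O(k^{1-\gamma})}$ for any constants $c\ge1$ and $0<\gamma<1$. Under SH it also cannot be solved in time $2^{O(n^{1-\gamma})}$, even when the coordinates have $O(\log n)$ bits.
\end{theorem}
\begin{proof}
Extra coordinates can be set to $1$, so let $d=4$. In Lemma~\ref{lem:four}, let $A_i=B_i$ be the $i$-th list, let $E=\{(i,i):i\in[\ell]\}$ with equality relations, and let $\theta=0$. The condition becomes $(\sum a_i)^2\le0$.

The textbook reduction~\cite{CLRS} turns a 3-CNF formula with $M$ clauses into a \textsc{Subset Sum} instance with $O(M)$ numbers of $O(M)$ bits. Split the numbers evenly into $\ell=\lceil M^\eta\rceil$ groups, where $\eta=1/(2c)$. List the subset sums of each group, and subtract the target from the first list (compare~\cite{PW}). Then $L=2^{O(M^{1-\eta})}$, and the assumed algorithm would take time $2^{O(M^{1/2}+M^{1-\gamma\eta})}$.

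For the last claim, let $A_i\subseteq[7]$ number the satisfying assignments of clause $i$, and let $B_j=\{0,1\}$ stand for variable $j$. Pad both sides to the same $\ell=O(M)$. Link each clause to its variables by the consistency relation, and take $W=7$ and $\theta=\ell^2W^2$. This gives $n=O(M)$ points with short coordinates.
\end{proof}

Taking $s$ and $\ell$ to be large constants in the proofs of Theorems~\ref{thm:three} and~\ref{thm:four} also answers the question of~\cite{BCE} as it was posed. An $f(k)L^{o(\sqrt k)}$ algorithm for $d=3$, or an $f(k)L^{o(k)}$ algorithm for $d\ge4$, would solve 3-SAT in time $O(2^{\gamma M})$ for every $\gamma>0$.

\section{Efficient Polynomial-Time Approximation Scheme}\label{sec:ptas}

\begin{theorem}\label{thm:ptas}
Let $d\ge3$ be constant. Given $n$ points $P\subset\RR^d_{>0}$, an integer $k$ and $0<\eps\le1/2$, we can deterministically compute $S\subseteq P$ with $|S|\le k$ and $\mu(S)\ge(1-\eps)\HSS(P,k)$ in time $2^{O(1/\eps^{d-2})}n+\eps^{-O(1)}n\log n$.
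\end{theorem}

The algorithm is a dynamic program over a shifted quadtree on a logarithmic scale. One side of a cut needs to know only the cross-section of the union on that cut. This is a down-set in $d-1$ dimensions, so the length of its description has exponent $d-2$. Cross-sections on long cuts are rounded coarsely, which keeps all descriptions equally short.

Rounding alone loses a $\Theta(\eps)$ fraction of the volume on each of $\log(1/\eps)$ levels. To avoid this, we move some of the volume endangered by rounding up to the cut, where it is counted before the rounding takes place. The error that remains comes from near-ties between coordinates, and a near-tie matters essentially on one level only.

Let $N=2^J$ be the smallest power of two above a sufficiently large constant times $1/\eps$. Let $\beta=1+1/N$, so that $2\le\beta^N\le e$ and $\sum_{s\le h}\beta^s=(N+1)\beta^h$. The algorithm has four steps.

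\begin{enumerate}[label=(\arabic*)]
\item Replace each coordinate $p_i$ by $\lfloor\log_\beta p_i\rfloor$, and remove duplicate points. From now on $P\subset\ZZ^d$. Give $x\in\ZZ^d$ the \emph{weight} $w(x)=\beta^{\Sigma x}$, and let $U(S)$ be the set of $x\in\ZZ^d$ dominated by some point of $S$. For the original points, $\mu(S)$ lies between $(1-1/\beta)^d\,w(U(S))$ and $\beta^d$ times this number. So it suffices to maximize $w(U(S))$ up to a factor $1-O(1/N)$.
\item For every offset in $\{0,\dots,N^2-1\}^d$, partition $\ZZ^d$ into cubes of side $N^2$, the \emph{top cells}.
\item In each top cell that meets $P$, and for each budget $\kappa\le N^{2d}$, compute a good \emph{certificate} with at most $\kappa$ points. A certificate is a set of points together with data proving a lower bound on the weight that they dominate.
\item Distribute $k$ among the top cells so as to nearly maximize the sum of these lower bounds. Return the points of the best result over all offsets.
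\end{enumerate}

\subsection{Certificates}

We describe everything for offset zero. Any other offset translates the whole structure.

\paragraph*{Walls and blocks}
For $t\in N\ZZ$, the \DEF{wall} $(i,t)$ is the hyperplane $x_i=t$. Its \DEF{level} is the largest $j\le J$ such that $2^jN$ divides $t$. It \emph{separates} $x$ from $p$ if $x_i<t\le p_i$. A \emph{cell of level $j$} is a set $2^jNq+\{0,\dots,2^jN-1\}^d$ with $q\in\ZZ^d$. Cells of level $J$ are the top cells, and cells of level $0$ are \DEF{blocks}. The block $Q=Nq+\{0,\dots,N-1\}^d$ has the closure $\bar Q=Nq+\{0,\dots,N\}^d$. The closure has $d$ lower and $d$ upper \DEF{faces}, each lying on a wall and inheriting its level.

A wall $(i,t)$ of level $1\le j<J$ \emph{claims} the points $x$ with $0<t-x_i\le jN$. Among the walls that claim $x$, the one of highest level is the \DEF{owner} of $x$. Ties go to the smallest $i$, and some points have no owner. We write $\hat x$ for the orthogonal projection of $x$ onto its owner. All points of a block have the same owner, and $\hat x$ lies in the same top cell as $x$.

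Consider a wall of level $j<J$, identify it with $\ZZ^{d-1}$, and put $r=2^j$ and $m=N/r$. For $a\in\ZZ^{d-1}$, \DEF{pixel} $a$ is the set $ra+\{0,\dots,r-1\}^{d-1}$. Face $f\in\ZZ^{d-1}$ is the set $Nf+\{0,\dots,N\}^{d-1}$, and its pixels are those in $mf+\{0,\dots,m-1\}^{d-1}$. The \emph{list} of the face consists of the $\nu=(2m-1)^{d-2}$ diagonals of pixels through $mf+(\eta,0)$, for $\eta\in\{1-m,\dots,m-1\}^{d-2}$. We order them along a fixed Hamiltonian path of this grid of vectors $\eta$. Every pixel of the face lies on a listed diagonal.

We will attach a number to each listed diagonal, using $O(1)$ bits per number on average.

\begin{lemma}\label{lem:seq}
There is a set $\mathcal B_\nu$ of $2^{O(\nu)}$ sequences, which can be listed in time $2^{O(\nu)}$, such that for every $c\in[0,1]^\nu$ some $b\in\mathcal B_\nu$ satisfies $0\le b\le c$ and $\sum_u(c_u-b_u)\le1+\sum_{u<\nu}|c_{u+1}-c_u|$.
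\end{lemma}
\begin{proof}
Take all sequences $(g/\nu)(n_1,\dots,n_\nu)$ with $g\in[\nu]$, $n_u\in\{0,\dots,\nu\}$ and $\sum|n_{u+1}-n_u|\le2\nu$. Encoding the differences in unary shows that there are $2^{O(\nu)}$ of them. Given $c$, let $g=1+\lfloor\sum|c_{u+1}-c_u|\rfloor$ and $n_u=\lfloor c_u\nu/g\rfloor$. Then $\sum|n_{u+1}-n_u|\le2\nu$, and the total error is at most $g$.
\end{proof}

\paragraph*{Labels}
Each face carries two labels.
\begin{itemize}
\item Its \DEF{supply label} is a down-set of the grid formed by those points of the face whose coordinates are multiples of $r$.
\item Its \DEF{lifting label} is either empty or a pair $(Y,b)$. Here $Y$ is a difference of two down-sets of the pixels of the face, and $b\in\mathcal B_\nu$. We write $b_a$ for the entry that belongs to the diagonal of pixel $a$.
\end{itemize}
On level $J$ both labels are empty, and on level $0$ the lifting label is empty. A face has $2^{O(m^{d-2})}$ possible labels.

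A point $x$ with owner $(i,t)$ is \DEF{lifted} if $\hat x$ lies in a pixel $a$ that belongs to the set $Y$ of its face, and $\beta^{x_i-t}>b_a$. We transfer the weight $w(x)$ of every lifted point $x$ to $\hat x$, and call the resulting weights $\omega$. Transferred weight is not moved again.

\paragraph*{Value}
A \DEF{certificate} consists of a set $S\subseteq P$ and labels for all faces. For a block $Q$, let $\lit(Q)$ be the down-set of $\bar Q$ generated by $S\cap Q$ and by the supply labels of its upper faces. The certificate is \emph{valid} if $\lit(Q)$ contains the supply labels of the lower faces of $Q$, for every $Q$. A point $x\in Q$ is \DEF{lit} if $x\in\lit(Q)$. The \emph{value} of the certificate is the total $\omega$-weight of the lit points. Validity and value decompose over the top cells.

\begin{lemma}\label{lem:sound}
The value of a valid certificate is at most $w(U(S))$.
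\end{lemma}
\begin{proof}
Go through the blocks of a top cell $\Gamma$ by decreasing coordinate sum. Induction gives $\lit(Q)\subseteq U(S\cap\Gamma)$. The weight of a point $x$ is counted at most once, and only if $x$ or $\hat x\ge x$ is lit. In both cases $x\in U(S)$.
\end{proof}

An assignment of one kind of label to a set of faces of one wall is \DEF{tame} if there is a down-set $X\subseteq\ZZ^{d-1}$ with two properties. Faces $f\notin X$ have the empty label. Faces $f$ with $f+\one\in X$ have the default label, which is the whole grid for supply labels and the empty label for lifting labels. A certificate is tame if, inside each top cell, both kinds of labels are tame on every wall. Restrictions of tame assignments are tame.

On a cube of $\ell^{d-1}$ faces there are $2^{O(\ell^{d-2})}$ relevant choices of $X$. Each leaves at most one face per diagonal undetermined. So the number of tame assignments on this cube is
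\begin{equation}\label{eq:tame}
2^{O((\ell m)^{d-2})}.
\end{equation}

\subsection{Running Time}

\begin{lemma}\label{lem:dp}
For a top cell and all $\kappa\le N^{2d}$, we can compute in time $2^{O(N^{d-2})}$ a valid certificate with at most $\kappa$ points whose value is at least that of every valid tame certificate with at most $\kappa$ points.
\end{lemma}
\begin{proof}
A wall \emph{concerns} a block if it bounds or owns it. The validity and the value of a block depend only on the points chosen in it and on the labels of the faces onto which it projects in the walls that concern it.

Let $C$ be a cell of level $j$. An \emph{interface} of $C$ specifies, for each wall of level at least $j$ that concerns a block of $C$, tame labels on the faces onto which $C$ projects. Each level $j'\ge j$ contributes $O(1)$ such walls. By~\eqref{eq:tame} with $\ell=2^j$ and $m=N/2^{j'}$, the logarithm of the number of interfaces is at most
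\[
\sum_{j'\ge j}O\big((2^{j-j'}N)^{d-2}\big)=O(N^{d-2}).
\]
We compute a table entry for each cell, interface and budget. A top cell has only the empty interface.

Let $C$ have level $j+1$. A wall of level $j$ concerns only blocks within distance $2^jN$ of it. Hence the walls of level $j$ that concern blocks of $C$ are the $d$ walls bisecting $C$, and their faces inside $C$ matter to no block outside $C$. We try all $2^{O(N^{d-2})}$ tame labelings of these faces and all ways to split the budget among the $2^d$ children. Together with the interface of $C$, this determines the entries of the children, which we add up.

For a block $Q$, the interface determines $\omega$ on $Q$ and the supply labels of all its faces. We sweep the $N+1$ layers of $\bar Q$ from the largest $x_d$ to the smallest. A state consists of the number of points used and the slice of $\lit(Q)$ in the current layer, which is one of $2^{O(N^{d-2})}$ down-sets. A slice must contain the previous slice and the points generated in this layer by the upper supply labels. Each of its maximal elements that arises in neither way must belong to $P\cap Q$ and costs one point. The slice must also contain the points of the lower supply labels in this layer. It earns the $\omega$-weight of its points in $Q$. This is a longest path problem of size $2^{O(N^{d-2})}$.

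A top cell has $N^{O(1)}$ subcells, so the time bound follows. Backtracking recovers the certificates.
\end{proof}

In step (4) we have at most $n$ nondecreasing functions on $\{0,\dots,K\}$, where $K=N^{2d}$, each vanishing at $0$. If $k\le NK$, the usual knapsack recursion finds the best distribution in time $N^{O(1)}n$. Otherwise we replace each function by its upper concave envelope, and take the linear pieces by decreasing slope until the next one does not fit. If we stop early, more than $k-K$ of the budget has been spent on the steepest pieces. So we obtain at least a fraction $1-K/k\ge1-1/N$ of the optimum. This takes time $N^{O(1)}n\log n$, which also covers sorting the points into top cells. Multiplying by the $N^{2d}$ offsets gives the running time of Theorem~\ref{thm:ptas}.

\subsection{Correctness}

Let $S$ maximize $w(U(S))$ subject to $|S|\le k$, and write $U=U(S)$. For a uniformly random offset, we construct a valid tame certificate for $S$ with expected value $(1-O(1/N))\,w(U)$. By Lemmas~\ref{lem:sound} and~\ref{lem:dp}, this proves Theorem~\ref{thm:ptas}. A fixed hyperplane $x_i=t$ is a wall of level at least $j$ with probability $1/(2^jN)$, and different directions are independent.

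\paragraph*{Shells and reach}
For $s\ge1$ define the \emph{shell} $U_s=\{x\in U:x+s\one\notin U\}$, and let $U_\infty=U$. Since $U_s=U\setminus(U-s\one)$,
\begin{equation}\label{eq:shell}
w(U_s)=(1-\beta^{-ds})\,w(U)\le(ds/N)\,w(U).
\end{equation}
The \emph{reach} $R(x)$ of $x\in U$ is the largest $\rho$ such that $x+\rho\e_i\in U$ for some $i$. A wall $(i,t)$ is \DEF{relevant} to $x$ if $0<t-x_i\le R(x)$. Any wall that separates $x$ from a point of $S$ dominating $x$ is relevant. The probability that $x$ has a relevant wall of level $j$ is at most $dR(x)/(2^jN)$.

If $x\in U_s$ and $x+\rho\e_i\in U$, then $x+\rho\e_i\in U_s$. So the points of $U_s$ with reach at least $\rho$ have weight at most $d\beta^{-\rho}w(U_s)$. Summing over $\rho=jN,(j+1)N,\dots$ gives, for every $j\ge0$,
\begin{equation}\label{eq:reach}
\sum_{x\in U_s,\ R(x)>jN}w(x)R(x)=O\big((j+1)2^{-j}N\big)\,w(U_s).
\end{equation}

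\paragraph*{The supply labels}
Go through the blocks of each top cell by decreasing coordinate sum. Give each lower face of $Q$ of level less than $J$ the largest supply label contained in $\lit(Q)$. This makes the certificate valid. Write $\lfloor p\rfloor_r$ for $p$ with all coordinates rounded down to multiples of $r$.

\begin{lemma}[Rounding along walls]\label{lem:lit}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $p\in S$ dominate a point $x$ of the block $Q$, and suppose that all walls separating $x$ from $p$ have level at most $j<J$. Then $\lit(Q)$ contains every point of $\bar Q$ dominated by $\lfloor p\rfloor_{2^j}$.
\item If $x\in U$ is not lit, then some wall separates $x$ from a point $p\in S$ with $p\geq x$, and its level $j\ge1$ satisfies $j=J$ or $x\in U_{2^j}$.
\item The supply labels are tame.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on the number of separating walls. If there are none, then $p\in Q$. Otherwise an upper face of $Q$ lies on a separating wall. Let $z$ be the coordinatewise minimum of $\lfloor p\rfloor_{2^j}$ and the highest corner of $\bar Q$. Then $z$ lies on this face and belongs to its grid. By induction $z\in\lit(Q')$ for the block $Q'$ above the face. So $z$ is in the supply label, and $z\in\lit(Q)$.

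(b) Let $s$ be maximal with $x+s\one\in U$, and let $p\in S$ dominate $x+s\one$. Let $j$ be the highest level of a wall separating $x$ from $p$, or $0$ if there is none. If $j<J$, then (a) shows that $\lfloor p\rfloor_{2^j}$ does not dominate $x$. Hence $s<2^j-1$, which gives $j\geq 1$ and $x\in U_{2^j}$.

(c) Fix a top cell $\Gamma$ and a wall of level less than $J$. Let $X$ be the set of faces whose lowest corner lies in $U(S\cap\Gamma)$. Faces outside $X$ have empty labels, by the proof of Lemma~\ref{lem:sound}. If $f+\one\in X$, then a point of $S\cap\Gamma$ dominates the highest corner of $f$. By (a) with $j=J-1$, the label of $f$ is the whole grid.
\end{proof}

\paragraph*{The lifting labels}
Fix a wall $(i,t)$ of level $1\le j<J$, and let $r=2^j$. Write points as $(y,s)$, where $s$ is the $i$-th coordinate and $y\in\ZZ^{d-1}$. Define
\[
H(y)=\max\{s:(y,s)\in U\},\qquad Z=\{y:H(y)\ge t\},
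\]
with $\max\emptyset=-\infty$ and $\beta^{-\infty}=0$. The function $H$ is nonincreasing, and $Z$ is the cross-section of $U$ on the wall. Pixel $a$ is a \DEF{frontier pixel} if $ra\in Z$ and $r(a+\one)\notin Z$. Its \emph{target} is
\[
c_a=\beta^{H(r(a+3\one))-r-t}\in[0,1].
\]
If $Z\neq\emptyset$, every diagonal of pixels contains exactly one frontier pixel. If $a$ is a frontier pixel, then the one on the diagonal of $a+\e_l$ is $a+\e_l$ or $a+\e_l-\one$. So the frontier pixels of consecutive diagonals in a list differ by at most $1$ in each coordinate.

A face without frontier pixels gets the empty label. For any other face, let $Y$ be the set of its frontier pixels. Let $b$ be the sequence that Lemma~\ref{lem:seq} provides for the targets of the frontier pixels on its listed diagonals. These labels are tame, with $X=\{f:Nf\in Z\}$.

Let $x\in U$ be lifted into pixel $a$. We call $x$ \DEF{overlifted} if $\beta^{x_i-t}\le c_a$. We call it \DEF{stranded} if it is not overlifted and $\hat x\notin U$. To bound both errors, define
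\[
\Omega(i,t,r)=\sum_{y\notin Z,\ y-3r\one\in Z}\beta^{\Sigma y}\Big(N\big(\beta^{H(y)}-\beta^{H(y+3r\one)}\big)+r\beta^t\Big).
\]
This quantity makes sense for every $t\in\ZZ$ and does not depend on the offset.

\begin{lemma}[Errors on one wall]\label{lem:wall}
The stranded and overlifted points owned by the wall $(i,t)$ have total weight $O(\Omega(i,t,r))$.
\end{lemma}
\begin{proof}
Let $(y,s)$ be stranded, with $y$ in the frontier pixel $a$. Then $y\notin Z$ and $y-3r\one\in Z$. Moreover,
\[
H(y+3r\one)-r\le H(r(a+3\one))-r<s\le H(y).
\]
For fixed $y$, these points have weight at most $(N+1)\beta^{\Sigma y}(\beta^{H(y)}-\beta^{H(y+3r\one)-r})$. Since $\beta^{-r}\ge1-r/N$ and $H(y+3r\one)<t$, this is at most twice the term of $y$ in $\Omega$.

For the overlifted points, fix a face with a frontier pixel and let $w_0$ be the weight of its lowest corner. Let $a_1,\dots,a_\nu$ be the frontier pixels on its listed diagonals, with targets $c_1,\dots,c_\nu$. Put $a_{\nu+1}=a_\nu$ and $c_{\nu+1}=c_\nu$. Any two listed diagonals are $O(m)$ unit steps apart, so all these pixels lie within distance $O(N)$ of the face. Thus $w(y,t)=\Theta(w_0)$ for all $y$ in or next to them.

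The powers of $\beta$ in the interval $(b_u,c_u]$ sum to at most $N(c_u-b_u)+1$. By Lemma~\ref{lem:seq} and $N=rm\le r\nu$, the weight overlifted into this face is therefore at most
\begin{equation}\label{eq:over}
O(w_0)\,r^{d-1}\sum_{u=1}^\nu\big(N|c_{u+1}-c_u|+r\big).
\end{equation}
Consider any of the $r^{d-1}$ points $y$ of pixel $a_u+\one$. It satisfies $y\notin Z$ and $y-3r\one\in Z$. Both $r(a_u+3\one)$ and $r(a_{u+1}+3\one)$ lie between $y$ and $y+3r\one$, so
\[
\beta^t|c_{u+1}-c_u|\le\beta^{H(y)}-\beta^{H(y+3r\one)}.
\]
Hence the $u$-th term of~\eqref{eq:over} is at most a constant times the terms of $\Omega$ that come from pixel $a_u+\one$. Each pixel is charged only by the $O(1)$ faces within distance $O(N)$ of it.
\end{proof}

The next lemma is the reason why the number of levels does not enter the error.

\begin{lemma}[Summing over the levels]\label{lem:levels}
For each $i$, with $r$ ranging over the powers of two below $N$,
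\[
\sum_r\frac1{rN}\sum_{t\in\ZZ}\Omega(i,t,r)=O(1/N)\,w(U).
\]
\end{lemma}
\begin{proof}
First consider the terms $r\beta^t$. The pairs $(y,t)$ that occur form the set $(U+(3r\one,0))\setminus U$, which has weight $(\beta^{3r(d-1)}-1)\,w(U)=O(r/N)\,w(U)$. So these terms contribute $\sum_rO(r/N^2)\,w(U)=O(1/N)\,w(U)$.

For the other terms, note that $N(\beta^{H(y)}-\beta^{H(y+3r\one)})$ is at most the sum of $\beta^s$ over $H(y+3r\one)<s\le H(y)$. So they contribute at most $\frac1N\sum w(y,s)/r$, summed over all $(r,y,s,t)$ with
\[
(y,s)\in U,\qquad(y+3r\one,s)\notin U,\qquad(y,t)\notin U,\qquad(y-3r\one,t)\in U .
\]
These conditions force $s<t$. Fix $s$, $t$ and the diagonal of $y$. Let $y_s$ and $y_t$ be the last points of this diagonal with $(y_s,s)\in U$ and $(y_t,t)\in U$, and write $y_s=y_t+g\one$. The point $y$ comes after $y_t$ and not after $y_s$, so it has at most $g$ possible values. The second and fourth conditions give $g<6r<6N$. Consequently
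\[
w(y,s)\le w(y_s,s)=\beta^{(d-1)g+s-t}\,w(y_t,t)=O(\beta^{s-t})\,w(y_t,t).
\]
Since $\sum_{r>g/6}g/r\le12$, the sum over \emph{all} $r$ and $y$ is $O(\beta^{s-t})\,w(y_t,t)$. Summing over $s<t$ gives $O(N)\,w(y_t,t)$. Finally, the points $(y_t,t)$ for different $t$ and different diagonals are distinct and lie in $U_1$. The contribution is thus $O(w(U_1))$, which is $O(1/N)\,w(U)$ by~\eqref{eq:shell}.
\end{proof}

\paragraph*{The lost weight}
A point $x\in U$ is \emph{lost} if the point that carries its weight, namely $\hat x$ if $x$ is lifted and $x$ otherwise, is not lit. The value of the certificate is at least $w(U)$ minus the weight of the lost points.

\begin{lemma}[Types of lost points]\label{lem:types}
Every lost point $x$ is of at least one of the following types.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item It has a relevant wall of level $J$.
\item For some $1\le j<J$, it lies in $U_{3\cdot2^j}$ and has a relevant wall of level $j$ that is not its owner.
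\item It is stranded or overlifted.
\item It is lifted to a wall of level $j_0$, and for some $j\le j_0$ the point $\hat x$ lies in $U_{2^j}$ and has a relevant wall of level $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $x$ is lost and is of none of these types. If $x$ has an owner, denote it by $(i,t)$, let $j_0$ be its level and $r=2^{j_0}$, and let $a$ be the pixel containing $\hat x$.

Assume first that $x$ is lifted. It is not overlifted, so $x_i>H(r(a+3\one))-r$, which implies $x\in U_{3r}$. It is not stranded, so $\hat x\in U$. Apply Lemma~\ref{lem:lit}(b) to $\hat x$, obtaining a wall of some level $j$. This wall is not the owner of $x$, and it is relevant to both $\hat x$ and $x$. Then $x$ is of type (T1) if $j=J$, of type (T2) if $j_0<j<J$, and of type (T4) if $j\le j_0$. This is a contradiction.

Assume now that $x$ is not lifted. As (T1) and (T2) fail, the wall given by Lemma~\ref{lem:lit}(b) is the owner of $x$. Therefore $x\in U_r$ and $\hat x\in U$, and in particular $ra\in Z$.

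If $a$ is a frontier pixel, then $\beta^{x_i-t}\le b_a\le c_a$, that is, $x_i+r\le H(r(a+3\one))$. This gives $x+r\one\in U$, which contradicts $x\in U_r$.

Otherwise $r(a+\one)\in Z$. So some $p\in S$ dominates $(r(a+\one),t)$, and then $\lfloor p\rfloor_r\ge x$. A wall of level above $j_0$ that separates $x$ from $p$ would make $x$ of type (T1) or (T2), because $x\in U_r$. So there is no such wall, and $x$ is lit by Lemma~\ref{lem:lit}(a). This is again a contradiction.
\end{proof}

\begin{lemma}[Expected loss]\label{lem:loss}
For each of the four types, the points of $U$ of that type have expected weight $O(1/N)\,w(U)$.
\end{lemma}
\begin{proof}
(T1) The expected weight is at most $\sum_{x\in U}w(x)\,dR(x)/N^2$. Apply~\eqref{eq:reach} with $s=\infty$ and $j=0$.

(T2) Fix $j$. By~\eqref{eq:shell} and~\eqref{eq:reach}, the points with $R(x)>jN$ contribute at most
\[
\frac d{2^jN}\cdot O\big((j+1)2^{-j}N\big)\,w(U_{3\cdot2^j})=O\big((j+1)2^{-j}/N\big)\,w(U).
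\]
If $R(x)\le jN$, the relevant wall claims $x$. So the owner is a second claiming wall, of some level $j'\ge j$. The probability that two such walls exist in different directions is $O(j2^{-j}\sum_{j'\ge j}j'2^{-j'})=O(j^24^{-j})$. If they are parallel, their distance is at least $2^jN$ and less than $j'N$. Then $j'>2^j$, which has probability $O(\sum_{j'>2^j}j'2^{-j'})=O(4^{-j})$. By~\eqref{eq:shell}, these points contribute $O(j^22^{-j}/N)\,w(U)$. Both bounds sum over $j$ to $O(1/N)\,w(U)$.

(T3) The hyperplane $x_i=t$ is a wall of level $j$ with probability at most $1/(2^jN)$. Combine Lemmas~\ref{lem:wall} and~\ref{lem:levels}.

(T4) Fix $j\le j_0$, a direction $i$ and a point $z\in U_{2^j}$. The weight lifted to $z$ in direction $i$ is at most $Nw(z)$. The probability that $(i,z_i)$ is a wall of level $j_0$ and that $z$ has a relevant wall of level $j$ is at most
\[
\frac1{2^{j_0}N}\cdot\frac{dR(z)}{2^jN}.
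\]
For relevant walls in other directions this follows from independence. For direction $i$ it holds because such a wall is at distance at least $2^jN$ from $z$, so it can be relevant only if $R(z)/(2^jN)\ge1$. By~\eqref{eq:shell} and~\eqref{eq:reach}, $\sum_{z\in U_{2^j}}w(z)R(z)=O(2^j)\,w(U)$. The pair $(j,j_0)$ therefore contributes $O(2^{-j_0}/N)\,w(U)$, and $\sum_{j_0}(j_0+1)2^{-j_0}=O(1)$.
\end{proof}

By Lemmas~\ref{lem:types} and~\ref{lem:loss}, some offset admits a valid tame certificate with at most $k$ points and value $(1-O(1/N))\,w(U)$. Step (3) matches its value in every top cell, and steps (1) and (4) each lose a factor $1-O(1/N)$. By Lemma~\ref{lem:sound} and the choice of $N$, the returned set is a $(1-\eps)$-approximation. This completes the proof of Theorem~\ref{thm:ptas}.

\section{Conclusions}

For constant $d\ge3$, \volsel\ has a $(1-\eps)$-approximation in time $2^{O(1/\eps^{d-2})}n\log n$. Under SH the power $d-2$ is optimal, and so are the powers of $k$ in the exact bounds $n^{O(\sqrt k)}$ for $d=3$ and $n^{O(k)}$ for $d\ge4$.

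SH does not exclude savings of lower order in these exponents. Improving the exact bounds to $f(k)L^{o(\sqrt k)}$ or $f(k)L^{o(k)}$ would give algorithms with exponent $o(s)$ for $s$-\textsc{Clique} or $o(\ell)$ for $\ell$-\textsc{Sum}, respectively. Whether a scheme with running time $2^{o(1/\eps^{d-2})}L^{O(1)}$ exists remains open. We have also not tried to optimize the dependence of the hidden constants on $d$.

\end{document}
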